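\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zerodim}{$0$-dimensional}
\newcommand{\wqo}{\textsc{wqo}}
\newcommand{\bqo}{\textsc{bqo}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathcal U}
\newcommand{\J}{\mathcal J}
\newcommand{\sub}{\subseteq}
\newcommand{\emb}{\sqsubseteq}
\newcommand{\ihom}{\preccurlyeq}
\newcommand{\rest}[1]{|_{#1}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\DeclareMathOperator{\dom}{dom}
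\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}

\title[Where order ends and chaos begins]{Embeddability on functions:\\ where order ends and chaos begins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the complexity of topological embeddability on the continuous functions from any Polish \zerodim{} space to any Polish space. It is a better-quasi-order, an analytic complete quasi-order or a $\Sig$-complete quasi-order, and we say for which spaces each case occurs. This extends the dichotomy of Carroy, Pequignot and Vidny\'anszky for compact domains, and refutes their conjecture on domains that are not locally compact.

We then prove a dichotomy for Borel functions. Its main ingredient is that Borel colourings of the Cantor space by a better-quasi-order are better-quasi-ordered by continuous injections. In particular, embeddability is a better-quasi-order on \zerodim{} Borel spaces.
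\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given functions $f$ and $g$ between topological spaces, write $f\emb g$, and say that $f$ \emph{embeds} into $g$, when $\tau\circ f=g\circ\sigma$ for some topological embeddings $\sigma:\dom f\to\dom g$ and $\tau:\im f\to\im g$. This quasi-order underlies a number of finite basis theorems, from the work of Solecki \cite{Sol98} to that of Carroy and Miller \cite{CM}.

Carroy, Pequignot and Vidny\'anszky \cite{CPV} investigated its restriction to the set $C(X,Y)$ of continuous functions between two Polish \zerodim{} spaces. Call a space \emph{tame} if it is locally compact and has finitely many non-isolated points. They proved that $C(X,Y)$ is a better-quasi-order (\bqo{}), hence a well-quasi-order (\wqo{}), if $X$ is tame or $Y$ is discrete. If instead $X$ has infinitely many non-isolated points and $Y$ is not discrete, they reduced to $C(X,Y)$ the quasi-order $(\G,\ihom)$ of injective homomorphism between graphs on $\omega$, which is analytic complete by work of Louveau and Rosendal \cite{LR}. Their main result follows: for compact $X$, embeddability on $C(X,Y)$ is either a \wqo{} or analytic complete.

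Two problems remained. The first concerns the spaces with finitely many non-isolated points that are not locally compact. The simplest is the metric fan $[\omega]^2_+=[\omega]^2\cup\{\emptyset\}\sub 2^\omega$, and \cite[Conjecture 7.2]{CPV} predicts that $C([\omega]^2_+,\Q)$ is a \bqo{}. The second is to find the exact complexity when $X$ is not compact. Our first theorem solves both. The Borel structure on $C(X,Y)$ that it refers to is generated by the evaluation maps (see Section~\ref{s:upper}).

\begin{theorem}\label{t:main}
Let $X$ and $Y$ be Polish spaces, with $X$ \zerodim{}. Embeddability on $C(X,Y)$ is
\begin{enumerate}
\item a \bqo{}, if $X$ is tame or $Y$ is discrete;
\item an analytic complete quasi-order, if $X$ is $\sigma$-compact but not tame and $Y$ is not discrete;
\item a $\Sig$-complete quasi-order, if $X$ is not $\sigma$-compact and $Y$ is not discrete.
\end{enumerate}
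\end{theorem}

So the conjecture is false: already $C([\omega]^2_+,\omega+1)$ is analytic complete. Item (2) also corrects a statement of \cite{CPV}, see Remark~\ref{r:correction}.

The alternative between order and chaos persists for Borel domains, and for Borel functions.

\begin{theorem}\label{t:borel}
Let $X$ be a \zerodim{} Borel space and $Y$ a separable metrizable space.
\begin{enumerate}
\item If $X$ is tame or $Y$ is discrete, then embeddability is a \bqo{} on $C(X,Y)$. Otherwise $(\G,\ihom)$ reduces continuously to $(C(X,Y),\emb)$.
\item If $X$ is tame or $Y$ is finite, then embeddability is a \bqo{} on the Borel functions from $X$ to $Y$. Otherwise $(\G,\ihom)$ reduces to embeddability on the Baire class $1$ functions from $X$ to $Y$.
\end{enumerate}
\end{theorem}

Item (2) answers \cite[Question 7.3]{CPV}. Its hardest case is that of a finite $Y$, which we derive from the next theorem.

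\begin{theorem}\label{t:colour}
Let $Q$ be a \bqo{}. For functions $f,g:2^\omega\to Q$ with countable range and Borel fibres, let $f\leq g$ if there is a continuous injection $\sigma:2^\omega\to2^\omega$ such that $f(x)\leq_Q g(\sigma(x))$ for all $x$. Then $\leq$ is a \bqo{}.
\end{theorem}

Van Engelen, Miller and Steel \cite[Theorems 3.2 and 3.3]{vEMS} proved the version in which $\sigma$ need not be injective, and the injective version at the level of the first Baire class. Theorem~\ref{t:colour} implies that \zerodim{} Borel spaces are \bqo{} under embeddability, which Carroy \cite{Car} showed for the Polish ones. Let us also mention that Carroy and Pequignot \cite{CP} recently proved that continuous reducibility, a coarser quasi-order with no injectivity requirement, is a \bqo{} on continuous functions with analytic \zerodim{} domain.

The upper bounds on complexity are proved in Section~\ref{s:embedding}, the lower bounds in Section~\ref{s:chaos}, and the \bqo{} results in Section~\ref{s:order}.

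\section{Preliminaries}

\subsection{Spaces}

All spaces are separable and metrizable, and we follow \cite{Kec} for descriptive set theory. A \emph{limit point} is a non-isolated point. A space is \emph{Borel} if it is homeomorphic to a Borel subset of a Polish space. A function is \emph{Baire class $1$} if preimages of open sets are $F_\sigma$. We use two theorems of Hurewicz \cite[(7.10), (21.18)]{Kec}.

\begin{fact}\label{f:hurewicz}
A Polish space that is not $\sigma$-compact contains a closed copy of $\omega^\omega$. A Borel space that is not Polish contains a closed copy of $\Q$.
\end{fact}

We view \zerodim{} spaces as subspaces of $2^\omega$ with its usual metric, and write $[s]$ for the basic clopen set given by $s\in2^{<\omega}$. Let $N$ be a non-empty closed subset of a space $X\sub 2^\omega$. The \emph{pieces of $X$ around $N$} are the non-empty sets $W=X\cap[s]$, where $s$ is minimal with $[s]\cap N=\emptyset$. They partition $X\setminus N$ into clopen subsets of $X$. We attach to $W$ an \emph{anchor} $z\in N$ that extends $s$ minus its last digit. For each $\varepsilon>0$ we then have $\diam(W\cup\{z\})<\varepsilon$ for all but finitely many pieces.

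The following way of extending embeddings goes back to Knaster and Reichbach \cite{KR}. For a finite family, the conditions on diameters are void.

\begin{lemma}\label{l:glue}
Let $X,X'$ be metric spaces, $N\sub X$ closed and $\theta:N\to X'$ an embedding. Let $(W_m)_m$ partition $X\setminus N$ into clopen subsets of $X$, and let $(W'_m)_m$ be pairwise disjoint clopen subsets of $X'$ that miss $\theta(N)$. Assume that for some points $z_m\in N$,
\[
\diam(W_m\cup\{z_m\})\to0\quad\text{and}\quad\diam(W'_m\cup\{\theta(z_m)\})\to0 .
\]
If $\sigma:X\to X'$ extends $\theta$ and maps each $W_m$ into $W'_m$, then $\sigma$ is continuous at every point of $N$. If moreover each $\sigma\rest{W_m}$ is an embedding, then so is $\sigma$.
\end{lemma}

\begin{proof}
Let $x\in N$. We show that $x_j\to x$ iff $\sigma(x_j)\to\theta(x)$. By passing to subsequences, it is enough to consider three cases. If all $x_j$ are in $N$, use that $\theta$ is an embedding. If they all lie in one $W_m$, both sides fail. If $x_j\in W_{m_j}$ with $m_j\to\infty$, the two sides are equivalent to $z_{m_j}\to x$ and to $\theta(z_{m_j})\to\theta(x)$ respectively, hence to each other. Finally, if $\sigma\rest{W_m}$ is an embedding, then $x_j\to x$ iff $\sigma(x_j)\to\sigma(x)$ for $x\in W_m$ too, because $W'_m$ and $W_m=\sigma^{-1}(W'_m)$ are open.
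\end{proof}

\subsection{Quasi-orders}

A \emph{reduction} between quasi-orders is a map $r$ such that $p\leq q$ iff $r(p)\leq r(q)$. An analytic (resp.\ $\Sig$) quasi-order is \emph{complete} if every analytic (resp.\ $\Sig$) quasi-order on a Polish space has a Borel reduction to it. As each Polish space is Borel isomorphic to a Borel subset of $2^\omega$, it is enough to consider quasi-orders on $2^\omega$.

A \emph{graph} is a symmetric irreflexive relation. The graphs on $\omega$ form a Cantor space $\G$, and $G\ihom H$ means that some injection sends edges of $G$ to edges of $H$. This quasi-order is analytic complete (\cite[Theorem 3.5]{LR}, see \cite[Theorem 2.2]{CPV}).

A \emph{multi-sequence} in a quasi-order $Q$ is a map $Z\mapsto q_Z$ from $[A]^\omega$ to $Q$, for some infinite $A\sub\omega$, with countable range and Borel fibres. It is \emph{bad} if $q_Z\not\leq q_{Z^+}$ for all $Z$, where $Z^+=Z\setminus\{\min Z\}$. The quasi-order $Q$ is a \bqo{} if it has no bad multi-sequence. Allowing only locally constant multi-sequences yields the same notion. For this and the facts below we refer to \cite{Sim}.

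By the Galvin--Prikry theorem, a Borel map from $[A]^\omega$ to a finite set is constant on $[B]^\omega$ for some infinite $B\sub A$. Well-orders and finite quasi-orders are \bqo{}, and so are finite sums and products of \bqo{}s. If $Q$ is a \bqo{} and $r:P\to Q$ is such that $r(p)\leq r(p')$ implies $p\leq p'$, then $P$ is a \bqo{}. Every \bqo{} is a \wqo{}, so its downward closed subsets are well-founded under inclusion. We also need Nash-Williams' minimal bad array lemma.

\begin{fact}\label{f:minimal}
Let $<'$ be a well-founded strict partial order on $Q$ contained in $\leq_Q$. If $Q$ is not a \bqo{}, there is a bad multi-sequence $(q_Z)_{Z\in[A]^\omega}$ such that no bad multi-sequence $(q'_Z)_{Z\in[B]^\omega}$ with $B\sub A$ satisfies $q'_Z<'q_Z$ for all $Z\in[B]^\omega$.
\end{fact}

\section{Embedding functions}\label{s:embedding}

\subsection{How bad can it get?}\label{s:upper}

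Let $X$ and $Y$ be Polish, with complete metrics. Fix a countable dense set $D\sub X$ and identify $f\in C(X,Y)$ with $f\rest D\in Y^D$. A point of $Y^D$ is in $C(X,Y)$ iff its oscillation vanishes at every $x\in X$, so $C(X,Y)$ is coanalytic. Choose Borel maps $d_n:X\to D$ with $d_n(x)\to x$. Since $f(x)=\lim_n f(d_n(x))$, evaluation is the restriction of a Borel map on $Y^D\times X$. In particular the Borel structure induced on $C(X,Y)$ does not depend on $D$.

The next proposition extends \cite[Theorem 3.2]{CPV}, which treats compact $X$. That $C(X,Y)$ is standard Borel for $\sigma$-compact $X$ is also in \cite[Proposition 3.8]{CPV}.

\begin{proposition}\label{p:upper}
For Polish $X$ and $Y$, embeddability on $C(X,Y)$ is $\Sig$. If $X$ is $\sigma$-compact, then $C(X,Y)$ is Borel and embeddability is analytic.
\end{proposition}

\begin{proof}
For continuous maps $u,v$ from $X$ to metric spaces, write $u\rhd v$ if $u(x)\mapsto v(x)$ is a well-defined continuous map on $\im u$. By density, this says that
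\[
\forall x\in X\ \forall k\ \exists l\ \forall x'\in D\ \bigl(d(u(x),u(x'))<2^{-l}\Rightarrow d(v(x),v(x'))\leq2^{-k}\bigr).
\]
Now $f\emb g$ iff there is $\sigma\in C(X,X)$ with $\sigma\rhd\id_X$, $f\rhd g\circ\sigma$ and $g\circ\sigma\rhd f$. This is a $\Sig$ definition.

Suppose that $X=\bigcup_nK_n$ with $K_n$ compact, and choose $D$ so that each $D\cap K_n$ is dense in $K_n$. We claim that $u\rhd v$ is equivalent to the Borel condition
\begin{multline}\label{e:borel}
\forall n,k\ \exists l\ \forall x\in D\cap K_n\ \forall x'\in D\\
\bigl(d(u(x),u(x'))<2^{-l}\Rightarrow d(v(x),v(x'))\leq2^{-k}\bigr).
\end{multline}
Indeed, by continuity \eqref{e:borel} extends to all $x\in K_n$, so it implies $u\rhd v$. If it fails for $n$ and $k$, pick counterexamples $x_l,x'_l$ for each $l$. Along a subsequence $x_l\to x\in K_n$, and then $u(x'_l)\to u(x)$ while $v(x'_l)\not\to v(x)$. This proves the claim.

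Finally take $u=\id_X$. Then \eqref{e:borel} holds for each $v\in C(X,Y)$ by the claim, and it forces the oscillation of any $v\in Y^D$ to vanish everywhere. So $C(X,Y)$ is Borel, as is $C(X,X)$, and the above definition of $\emb$ is analytic.
\end{proof}

\begin{remark}\label{r:correction}
It is stated in \cite[Proposition 7.1]{CPV} that the self-embeddings of $\omega\sqcup2^\omega$ form a complete coanalytic set, and it is deduced that embeddability can fail to be analytic for locally compact $X$. However, the map $f_T$ defined there need not be an embedding when $T$ is well-founded. If $T$ consists of all sequences of length at most $1$, then $f_T((k))\to f_T(0^\omega)$, although the points $(k)$ do not converge.
\end{remark}

\subsection{Functions to a convergent sequence}

Our lower bounds are obtained with $Y=\omega+1$. Note that any injection between subspaces of $\omega+1$ that fixes the point $\omega$ is an embedding.

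Let $(A_n)_n$ be pairwise disjoint non-empty clopen subsets of $X$. The function \emph{associated with} $I\sub\omega$ takes the value $n$ on $A_n$ for each $n\in I$, and the value $\omega$ elsewhere. It is continuous. It also depends continuously on $I\in2^\omega$ for uniform convergence, hence for the compact-open and pointwise topologies.

\begin{lemma}\label{l:range}
Let $f,g\in C(X,\omega+1)$ with $f$ not locally constant, and let $j:\omega+1\to Y$ be either an embedding or an injection with discrete image. Then $f\emb g$ iff $j\circ f\emb j\circ g$. Moreover $j\circ f$ is Baire class $1$.
\end{lemma}

\begin{proof}
Only the backward implication in the discrete case needs an argument. There we have an embedding $\sigma$ and an injection $\tau:\im f\to\im g$ with $\tau\circ f=g\circ\sigma$. If $f$ is constant on no neighbourhood of $x$, then $g$ is constant on no neighbourhood of $\sigma(x)$. So $f(x)=g(\sigma(x))=\omega$. Thus $\tau$ fixes $\omega$ and is an embedding.
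\end{proof}

\section{Chaos}\label{s:chaos}

\subsection{One limit point is enough}

In this subsection $X$ is a \zerodim{} space with finitely many limit points that is not locally compact. Let $\infty$ be a point with no compact neighbourhood. It has a decreasing basis $(V_k)_k$ of clopen neighbourhoods such that $V_0$ contains no other limit point and each $V_k\setminus V_{k+1}$ is infinite. We say that the points $x\in V_k\setminus V_{k+1}$ have \emph{level} $\ell(x)=k$. A sequence in $V_0\setminus\{\infty\}$ converges to $\infty$ iff its levels tend to infinity.

In \cite{CPV} the vertices of a graph are represented by limit points, which are not available here. We use instead fibres that occupy several levels, the number of points on one level being the height of a later one.

Let $e(i)=\max(3,i+2)$. For $n\geq3$, let $T_n$ be the set of strictly increasing sequences $t=(t_0,\dots,t_{n+1})$ of natural numbers, and let $T=\bigcup_{n\geq 3}T_n$. For $t\in T_n$ and $i\leq n$ choose a set $A_{t,i}$ of points of level $t_i$ with
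\[
|A_{t,i}|=t_{e(i)}\ \text{ for } i<n,\qquad |A_{t,n}|=\aleph_0 .
\]
We take these countably many sets pairwise disjoint, and leave infinitely many \emph{spare} points unused on each level. Each set $A_t=\bigcup_{i\leq n}A_{t,i}$ is clopen.

Given a strictly increasing $\varphi:\omega\to\omega$, call a partial injection $\sigma$ of $V_0\setminus\{\infty\}$ \emph{$\varphi$-bounded} if $\ell(\sigma(x))\leq\varphi(\ell(x))$ and $\ell(x)\leq\varphi(\ell(\sigma(x)))$ for all $x\in\dom\sigma$.

\begin{lemma}\label{l:rigid}
Let $\varphi$ be strictly increasing and let $(u_i)_i$ satisfy $u_{i+1}>(\varphi(\varphi(u_i))+1)^2$ for all $i$. Let $t=(u_0,\dots,u_{n+1})\in T_n$ and $t'\in T_{n'}$. If there is a $\varphi$-bounded injection $\sigma:A_t\to A_{t'}$, then $n'=n$ and $t'_i\leq\varphi(u_i)$ for all $i\leq n$.
\end{lemma}

\begin{proof}
For $i\leq n$, let $m_i$ be the largest $j$ such that $\sigma(A_{t,i})$ meets $A_{t',j}$. Then
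\[
m_i\leq t'_{m_i}\leq\varphi(u_i)\quad\text{and}\quad u_i\leq\varphi(t'_{m_i}).
\]
As $u_{i+1}>\varphi(\varphi(u_i))$, it follows that $m_0<m_1<\dots<m_n$. Moreover $m_n=n'$, since $A_{t,n}$ is infinite.

We claim that $m_{e(i)-1}<e(m_i)$ for all $i<n$. The set $A_{t,i}$ injects into $\bigcup_{j\leq m_i}A_{t',j}$, and $m_i<n'$. So if the claim failed for $i$, we would have
\[
u_{e(i)}\leq(m_i+1)\,t'_{e(m_i)}\leq(m_i+1)\,t'_{m_{e(i)-1}}\leq\bigl(\varphi(u_{e(i)-1})+1\bigr)^2,
\]
against the choice of $(u_i)_i$.

For $i=0$ the claim gives $m_0+2\leq m_2<\max(3,m_0+2)$, so $m_0=0$, $m_1=1$ and $m_2=2$. For $1\leq i<n$ it gives $m_{i+1}<m_i+2$. Hence $m_i=i$ for all $i\leq n$, and the lemma follows.
\end{proof}

So the length of $t$ can store a finite graph, while its entries bound a homomorphism. Let $(\Delta_n)_{n\geq3}$ list all graphs whose vertex set is a finite initial segment of $\omega$, in such a way that $\Delta_n$ has at most $n$ vertices. For $G\in\G$ let $I_G\sub T$ consist of those $t\in T_n$, $n\geq3$, for which there is an injective homomorphism $s:\Delta_n\to G$ with $s(i)\leq t_i$ for every vertex $i$. Identifying $T$ with $\omega$, we let $f_G\in C(X,\omega+1)$ be the function associated with $I_G$ and the sets $(A_t)_{t\in T}$.

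\begin{proposition}\label{p:fan}
The map $G\mapsto f_G$ is a continuous reduction from $\ihom$ to $\emb$, and no $f_G$ is locally constant.
\end{proposition}

\begin{proof}
Whether $t\in I_G$ depends on finitely many edges of $G$, whence continuity. If $\Delta_n$ is the restriction of $G$ to an initial segment of $\omega$, then $T_n\sub I_G$, because $i\leq t_i$. Letting $t_0$ grow, we find points $x_j\to\infty$ at which $f_G$ takes pairwise distinct values in $T$. In particular $f_G$ is not locally constant.

Let $h$ witness $G\ihom H$, and take a strictly increasing $\varphi$ with $h(k)\leq\varphi(k)$ for all $k$. Then $t\mapsto\varphi\circ t$ is an injection from $I_G$ to $I_H$, and $|A_{t,i}|\leq|A_{\varphi\circ t,i}|$. Let $\sigma$ map $A_{t,i}$ injectively into $A_{\varphi\circ t,i}$ for each $t\in I_G$ and each $i$. Let it map the remaining points of each level injectively to spare points of the same level, and let it fix $\infty$ and all points outside $V_0$. Then $\sigma$ is injective and $\varphi$-bounded on $V_0\setminus\{\infty\}$, so it is an embedding. Together with the map $t\mapsto\varphi\circ t$, $\omega\mapsto\omega$, it embeds $f_G$ into $f_H$.

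Conversely, let $(\sigma,\tau)$ embed $f_G$ into $f_H$. As $\omega$ is a limit point of $\im f_G$, it is fixed by $\tau$. So $\sigma$ maps $A=\bigcup_{t\in I_G}A_t$ into $V_0\setminus\{\infty\}$. The injective sequence $(\sigma(x_j))_j$ lies in $V_0$ and converges to $\sigma(\infty)$, so $\sigma(\infty)=\infty$. It follows that a subset of $A$ has bounded levels iff its image does. Hence $\sigma\rest A$ is $\varphi$-bounded for some $\varphi$. Fix $(u_i)_i$ as in Lemma~\ref{l:rigid}.

Given $v\geq1$, choose $n$ such that $\Delta_n$ is the restriction of $G$ to $\{0,\dots,v-1\}$. Then $t=(u_0,\dots,u_{n+1})$ is in $I_G$, and $\sigma$ maps $A_t$ into $A_{t'}$ for $t'=\tau(t)\in I_H$. By Lemma~\ref{l:rigid}, $t'\in T_n$, and there is an injective homomorphism $s:\Delta_n\to H$ with $s(i)\leq t'_i\leq\varphi(u_i)$ for all $i<v$. The bounds $\varphi(u_i)$ do not depend on $v$, so $G\ihom H$ by K\"onig's lemma.
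\end{proof}

\subsection{From closed graphs to functions}

In \cite[Section 4]{CPV} an edge is represented by two convergent sequences along which the function takes the same values. We carry this idea over to closed graphs. By a \emph{clopen family} on a space $S$ we mean a family $(\Gamma_a)_{a\in2^\omega}$ of non-empty subgraphs of a closed graph $\Gamma\sub S^2$ such that $\{(a,x,y)\mid (x,y)\in\Gamma_a\}$ is clopen in $2^\omega\times\Gamma$.

We use that \zerodim{} Borel spaces are \wqo{} under embeddability. This is Corollary~\ref{c:spaces}, whose proof is independent of this section. For Polish $X$, Carroy's theorem \cite{Car} is enough.

\begin{proposition}\label{p:closed}
Let $N_0$ be $\Q$ or $\omega^\omega$, let $X$ be a \zerodim{} Borel space containing a closed copy of $N_0$, and let $S$ be a space with $S\times N_0\cong N_0$. For every clopen family $(\Gamma_a)_a$ on $S$ there is a continuous map $a\mapsto f_a\in C(X,\omega+1)$ such that no $f_a$ is locally constant and:
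\begin{enumerate}
\item if some embedding $S\to S$ is a homomorphism from $\Gamma_a$ to $\Gamma_b$, then $f_a\emb f_b$;
\item if $f_a\emb f_b$, then there is an injective homomorphism from $\Gamma_a$ to $\Gamma_b$, defined on the vertices that lie on an edge of $\Gamma_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $N_0\cong N_0^2$, there is a closed nowhere dense copy $N$ of $N_0$ in $X$. Consider the pieces of $X$ around $N$. If $[s]$ meets $N$, then it meets some piece, and it contains each piece that it meets, together with its anchor. Choose such an $s$ for which the downward closure under embeddability of the set of pieces in $[s]$ is minimal. All our functions will be equal to $\omega$ outside $[s]$, and the embeddings we build will be the identity there. So we replace $N$ by $N\cap[s]$, which is again a copy of $N_0$, and keep only the pieces in $[s]$. By minimality, and since finitely many pieces can always be removed from $V$,
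\begin{itemize}
\item[$(*)$] for each piece $W$ and each open set $V$ meeting $N$, $W$ embeds into infinitely many pieces contained in $V$.
\end{itemize}
As $N\cong S\times N_0$, we may view $S$ as a closed subset of $N$ in such a way that each embedding $S\to S$ extends to an embedding $N\to N$.

Let $(x_n,y_n)_n$ be a sequence in $\Gamma$ all of whose tails are dense in $\Gamma$. Using $(*)$, choose recursively pairwise distinct pieces $A_n\sub B(x_n,2^{-n})$ and $B_n\sub B(y_n,2^{-n})$ such that $A_n$ embeds into $A_{n+1}$ and $B_n$ embeds into $B_{n+1}$. Call the other pieces \emph{spare}. Since $(*)$ amounts to countably many requirements, by setting one piece aside at each step we ensure that it can always be met with spare pieces. Let $f_a$ be the function associated with $I_a=\{n\mid(x_n,y_n)\in\Gamma_a\}$ and the sets $(A_n\cup B_n)_n$. It depends continuously on $a$. As $\Gamma_a$ is open in $\Gamma$, each of its edges is the limit of a subsequence of $(x_n,y_n)_{n\in I_a}$. In particular $f_a$ is not locally constant.

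(1) Let $\theta:N\to N$ be an embedding that sends edges of $\Gamma_a$ to edges of $\Gamma_b$. Choose an injection $n\mapsto n'$ from $I_a$ to $I_b$ such that $n'\geq n$, and $x_{n'}$, $y_{n'}$ are within $2^{-n}$ of $\theta(x_n)$, $\theta(y_n)$ respectively. For $n\in I_a$, embed $A_n$ into $A_{n'}$ and $B_n$ into $B_{n'}$. Enumerate the remaining pieces as $(W_m)_m$, with anchors $z_m$, and embed them into pairwise distinct spare pieces $W'_m\sub B(\theta(z_m),2^{-m})$. By Lemma~\ref{l:glue}, with $x_n$ and $y_n$ as the points attached to $A_n$ and $B_n$, these maps and $\theta$ form an embedding. Together with $n\mapsto n'$, $\omega\mapsto\omega$, it embeds $f_a$ into $f_b$.

(2) Let $(\sigma,\tau)$ embed $f_a$ into $f_b$, and let $(x,y)\in\Gamma_a$. Take a strictly increasing sequence $(n_j)_j$ in $I_a$ with $(x_{n_j},y_{n_j})\to(x,y)$, and points $p_j\in A_{n_j}$, $q_j\in B_{n_j}$. The values $k_j=\tau(n_j)$ are distinct, so they are eventually in $I_b$ and tend to infinity. The points $\sigma(p_j)$ and $\sigma(q_j)$ lie in $A_{k_j}\cup B_{k_j}$ and converge to the distinct points $\sigma(x)$ and $\sigma(y)$. So for large $j$ one of them is in $A_{k_j}$ and the other in $B_{k_j}$. Hence a subsequence of $(x_{k_j},y_{k_j})_j$ converges to $(\sigma(x),\sigma(y))$ or to $(\sigma(y),\sigma(x))$. As $\Gamma_b$ is symmetric and closed in $X^2$, we get $(\sigma(x),\sigma(y))\in\Gamma_b$.
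\end{proof}

We can now prove the chaos half of Theorem~\ref{t:borel}. With Proposition~\ref{p:upper}, it also gives Theorem~\ref{t:main}(2).

\begin{theorem}\label{t:chaos}
Let $X$ be a \zerodim{} Borel space that is not tame. If $Y$ is not discrete, then $(\G,\ihom)$ reduces continuously to $(C(X,Y),\emb)$. If $Y$ is infinite, then it reduces to embeddability on the Baire class $1$ functions from $X$ to $Y$.
\end{theorem}

\begin{proof}
A non-discrete space contains a copy of $\omega+1$, and an infinite space has an infinite discrete subspace. By Lemma~\ref{l:range}, it is enough to find a continuous reduction to $C(X,\omega+1)$ whose values are not locally constant.

If $X$ has finitely many limit points, use Proposition~\ref{p:fan}. If $X$ is Polish with infinitely many limit points, use the reduction of \cite[Theorem 1.1]{CPV}. Its values, denoted $\bar f^G\circ\pi$ there, are constant on no neighbourhood of the point $\pi^{-1}(0,\omega)$.

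Otherwise $X$ is not Polish, so it contains a closed copy of $\Q$. Let $G^+$ be obtained from $G$ by adding a new vertex $*$ adjacent to all others. Then $G\ihom H$ iff $G^+\ihom H^+$. Indeed, if $h:G^+\to H^+$ is an injective homomorphism, its restriction to $\omega$ witnesses $G\ihom H$ once the value $*$, if taken, is replaced by $h(*)$. Now apply Proposition~\ref{p:closed} to the clopen family $(G^+)_{G\in\G}$ on the discrete space $\omega\cup\{*\}$.
\end{proof}

\subsection{One projective level higher}

We turn to Theorem~\ref{t:main}(3). As in the normal form of Louveau and Rosendal \cite{LR}, the point is to make witnesses compose. We attach to each point the space of all finite chains of alleged witnesses that end in it. A chain is genuine when it passes all tests $w\in\omega^\omega$, and homomorphisms will have to preserve this.

\begin{theorem}\label{t:sigma12}
Let $X$ be a Polish \zerodim{} space that is not $\sigma$-compact, and let $Y$ be non-discrete. Then every $\Sig$ quasi-order $R$ on $2^\omega$ reduces continuously to $(C(X,Y),\emb)$.
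\end{theorem}

\begin{proof}
We may assume that $Y=\omega+1$. Fix clopen sets $O_k\sub(2^\omega)^2\times(\omega^\omega)^2$ with
\[
a\mathrel Rb\iff\exists c\in\omega^\omega\ \forall w\in\omega^\omega\ \exists k\ (a,b,c,w)\in O_k .
\]
Let $P=\bigsqcup_{n\geq1}(2^\omega\times\omega^\omega)^n$. Let $E$ be the space of triples $e=(p,\kappa,w)$, where $p=(a_i,c_i)_{i<n}\in P$, $\kappa\in\omega^n$ and $w\in\omega^\omega$. The \emph{label} of $e$ is $\lambda(e)=(a_0,w)$. For $b\in2^\omega$, let $e\in E_b$ iff, setting $a_n=b$,
\[
(a_i,a_{i+1},c_i,w)\in O_{\kappa_i}\quad\text{for all } i<n .
\]
This is a clopen condition on $(b,e)$.

Let $(U_j)_j$ be a clopen basis of $2^\omega\times\omega^\omega$. Let $C$ be the discrete space of vertices of disjoint cycles $C_j$ of length $2j+3$, $j\in\omega$, and pick a vertex $\mu_j$ in each $C_j$. The space $S=E\sqcup P\sqcup C$ is Polish and \zerodim{}, so $S\times\omega^\omega\cong\omega^\omega$ by \cite[(7.7)]{Kec}. The graph $\Gamma$ on $S$ consists of the cycles $C_j$ and of the edges joining each $e=(p,\kappa,w)$ to $p$ and to every $\mu_j$ with $\lambda(e)\in U_j$. It is closed. Deleting the edges that meet $E\setminus E_b$ gives a graph $\Gamma_b$, and these graphs form a clopen family. We show that the map $a\mapsto f_a$ given by Fact~\ref{f:hurewicz} and Proposition~\ref{p:closed} is a reduction.

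Suppose that $c$ witnesses $a\mathrel Rb$. The least $k=k(w)$ with $(a,b,c,w)\in O_k$ depends continuously on $w$. Let $\theta$ be the identity on $C$, and let
\[
\theta(p)=p^\frown(a,c),\qquad\theta(p,\kappa,w)=(\theta(p),\kappa^\frown k(w),w).
\]
Then $\theta:S\to S$ is an embedding that preserves labels and maps $E_a$ into $E_b$. It is a homomorphism from $\Gamma_a$ to $\Gamma_b$, so $f_a\emb f_b$.

Conversely, if $f_a\emb f_b$, take an injective homomorphism $h$ from $\Gamma_a$ to $\Gamma_b$. Without the edges of the $C_j$, the graph $\Gamma$ is bipartite, and the only cycle through an edge of $C_j$ is $C_j$ itself. So the $C_j$ are the only odd cycles, and $h$ maps each of them onto itself. By injectivity, $h$ maps vertices outside $C$ to vertices outside $C$.

Let $e=(p,\kappa,w)\in E_a$. If $\lambda(e)\in U_j$, then $h(\mu_j)\in C_j$ is adjacent to $h(e)\notin C$. So $h(\mu_j)=\mu_j$, $h(e)\in E_b$ and $\lambda(h(e))\in U_j$. It follows that $\lambda(h(e))=\lambda(e)$. Moreover $h(p)$ is the only neighbour of $h(e)$ outside $C$, namely its first coordinate.

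Now let $c$ witness $a\mathrel Ra$, and let $p\in P$ have the single entry $(a,c)$. For each $w$ there is $\kappa$ with $(p,\kappa,w)\in E_a$, hence there is $\kappa'$ such that $(h(p),\kappa',w)$ is in $E_b$ and has label $(a,w)$. Write $h(p)=(a_i,c_i)_{i<n}$ and $a_n=b$. Then $a_0=a$, and as $w$ was arbitrary, $c_i$ witnesses $a_i\mathrel Ra_{i+1}$ for each $i<n$. By transitivity, $a\mathrel Rb$.
\end{proof}

\section{Order}\label{s:order}

Fix a \bqo{} $Q$. A \emph{colouring} is a function from a non-empty $G_\delta$ subset of $2^\omega$ to $Q$ with countable range and Borel fibres. It is \emph{compact} if its domain is. We write $f\leq_Wg$ if there is a continuous $\sigma:\dom f\to\dom g$ with $f(x)\leq_Qg(\sigma(x))$ for all $x$. For compact colourings, we write $f\leq g$ if there is such a $\sigma$ which is injective, and hence an embedding.

\begin{theorem}[{\cite[Theorem 3.2]{vEMS}}]\label{t:vems}
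The quasi-order $\leq_W$ is a \bqo{} on colourings.
\end{theorem}

This is usually stated for the domain $\omega^\omega$. The above form follows because every non-empty Polish \zerodim{} space is a retract of $\omega^\omega$ \cite[(2.8), (7.8)]{Kec}.

Our plan for Theorem~\ref{t:colour} is modelled on Laver's for linear orders \cite{Lav}. We generate a class $\U$ of compact colourings that is \bqo{} by construction, and then use this very fact to show that nothing lies outside $\U$.

\subsection{A duel}

Let $g$ and $h$ be compact colourings. We say that a closed set $D\sub\dom g$ \emph{avoids} $h$ if $D$ is empty or no witness for $h\leq g\rest D$ has an image that is nowhere dense in $D$. If $D$ avoids $h$ and $h\leq h'$, then $D$ avoids $h'$.

The next lemma links $\leq$ to $\leq_W$. Its proof combines a Wadge-type game with a covering argument of the kind familiar for $\sigma$-ideals generated by closed sets (compare \cite{Sol94}).

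\begin{lemma}\label{l:game}
Let $f:K\to Q$ and $g:K'\to Q$ be compact colourings with $f\not\leq g$. Let $(F_n)_n$ be non-empty closed subsets of $K$ with dense union, and let $M=K\setminus\bigcup_nF_n$. Then there are closed sets $D_k\sub K'$, $k\in\omega$, each avoiding some $f\rest{F_n}$, and a continuous map $\pi:K'\setminus\bigcup_kD_k\to M$ such that $f(\pi(y))\not\leq_Qg(y)$ for all $y\in\dom\pi$.
\end{lemma}

\begin{proof}
For a non-empty clopen $U\sub K$, let $P(U)=U\cap F_n$, where $n$ is least such that this set is non-empty. Set $U_0=K$ and $V_0=K'$, and consider the game whose round $j$ has three moves:
\begin{itemize}
\item II plays a witness $\theta_j$ for $f\rest{P(U_j)}\leq g\rest{V_j}$;
\item I plays a non-empty clopen set $U_{j+1}\sub U_j\setminus P(U_j)$ of diameter at most $2^{-j}$, and an open set $O_j\sub V_j$ that meets $\im\theta_j$;
\item II plays a non-empty clopen set $V_{j+1}\sub O_j\setminus\im\theta_j$ of diameter at most $2^{-j}$.
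\end{itemize}
A player who cannot move loses. An infinite run determines points $x\in\bigcap_jU_j$ and $y\in\bigcap_jV_j$, and II wins it iff $f(x)\leq_Qg(y)$. Note that $x\in M$, as $U_j$ misses $F_n$ for $n<j$. The game is Borel, hence determined by Martin's theorem, which allows arbitrary sets of moves \cite[(20.5)]{Kec}.

Suppose that II has a winning strategy. We build a countable tree of positions consistent with it. Take a position in the tree at the start of round $j$, with last sets $U$ and $V$, and let $\theta$ be the move of II. Split each piece of $U$ around $P(U)$ into finitely many non-empty clopen sets of diameter at most $2^{-j}$, keeping the anchors. This gives a possibly finite or empty partition $(U^m)_m$ of $U\setminus P(U)$, with anchors $z_m$. By recursion on $m$, let $V^m$ be the answer of II when I plays $U^m$ and the open set
\[
\bigl(V\cap B(\theta(z_m),2^{-m})\bigr)\setminus\textstyle\bigcup_{i<m}V^i,
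\]
which contains $\theta(z_m)$. The resulting positions are the successors of the given one. The sets $V^m$ are pairwise disjoint and miss $\im\theta$.

A point $x\in K$ either belongs to $P(U)$ at a unique node, and we set $\sigma(x)=\theta(x)$, or it determines an infinite run with outcome $(x,y)$, and we set $\sigma(x)=y$. In both cases $f(x)\leq_Qg(\sigma(x))$, and $\sigma(U)\sub V$ at every node. Two distinct points have distinct images, as one sees at the last node whose set $U$ contains both. The map $\sigma$ is continuous at points of the first kind by Lemma~\ref{l:glue}, and at points of the second kind because $\diam V_j\to0$. So $f\leq g$, contrary to our assumption.

Hence I has a winning strategy. Again we build a countable tree of positions consistent with it. Take a position $p$ in the tree at the start of round $j$, with last sets $U$ and $V$. For each legal move $\theta$ of II, let $O_\theta$ be the open set in the answer of I, and put
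\[
D_p=V\setminus\textstyle\bigcup_\theta(O_\theta\setminus\im\theta).
\]
This set is closed. If $\theta$ witnesses $f\rest{P(U)}\leq g\rest{D_p}$, then $\theta$ is a legal move, and $O_\theta\cap D_p$ is a non-empty open subset of $D_p$ contained in $\im\theta$. So $D_p$ avoids $f\rest{P(U)}$, and therefore some $f\rest{F_n}$. Partition $V\setminus D_p$ into countably many non-empty clopen sets $V'$ of diameter at most $2^{-j}$, each contained in some $O_\theta\setminus\im\theta$. For each $V'$ select such a $\theta$, and extend $p$ by $\theta$, the answer of I, and $V'$. These are the successors of $p$.

A point $y\in K'$ outside the countably many sets $D_p$ follows a unique infinite branch, whose finite parts are locally constant in $y$. This branch is a run won by I. Writing its outcome as $(\pi(y),y)$ defines the required map.
\end{proof}

The following lemma is a form of the Steel--Van Wesep theorem, whose version for \bqo{}s is known (see \cite{KM}). We include a short proof of the case we need.

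\begin{lemma}\label{l:selfdual}
Let $h:M\to Q$ be a colouring such that $h\leq_Wh\rest V$ for every non-empty open $V\sub M$. Then for every continuous $\rho:M\to M$ there is $x\in M$ with $h(\rho(x))\leq_Qh(x)$.
\end{lemma}

\begin{proof}
Fix a complete metric on $M$ and a point $x_0\in M$. Choose recursively witnesses $\sigma_n$ for $h\leq_Wh$, and set $\rho_n=\rho\circ\sigma_n$. By taking the image of $\sigma_n$ in a small enough neighbourhood of $x_0$, we ensure that the finitely many maps $\rho_{z_0}\circ\dots\circ\rho_{z_k}$ with $z_0<\dots<z_k=n$ have images of diameter at most $2^{-n}$. For $Z=\{z_0<z_1<\cdots\}$ the limit $x_Z=\lim_k\rho_{z_0}\circ\dots\circ\rho_{z_k}(x_0)$ then exists, is continuous in $Z$, and satisfies $x_Z=\rho_{z_0}(x_{Z^+})$. As $Q$ is a \bqo{}, $h(x_Z)\leq_Qh(x_{Z^+})$ for some $Z$. The point $x=\sigma_{z_0}(x_{Z^+})$ is as required.
\end{proof}

\subsection{The good, the bad and the minimal}

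\begin{definition}
A \emph{decomposition} of a compact colouring $f:K\to Q$ is of one of the four kinds below. It has two countable sets $\mathcal C_0,\mathcal C_1$ of \emph{components}, empty unless specified, and possibly a \emph{parameter} in a \bqo{}.
\begin{itemize}
\item[(D0)] $K$ is a singleton. The parameter is the value of $f$.
\item[(D1)] $K$ is partitioned into non-empty closed sets $K_0,K_1$. Here $\mathcal C_i=\{f\rest{K_i}\}$.
\item[(D2)] A non-empty closed set $F\sub K$ is given such that, for each piece $W$ of $K$ around $F$ and each open $V\sub K$ meeting $F$, there is a clopen $W'\sub V\setminus F$ of $K$ with $f\rest W\leq f\rest{W'}$. Here $\mathcal C_0=\{f\rest F\}$, and $\mathcal C_1$ consists of the restrictions of $f$ to the pieces.
\item[(D3)] Non-empty closed sets $F_n\sub K$, $n\in\omega$, with dense union are given such that $M=K\setminus\bigcup_nF_n$ is non-empty and
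\begin{itemize}
\item[(a)] $f\rest M\leq_Wf\rest{M\cap V}$ for each open set $V$ meeting $M$;
\item[(b)] if each of the closed sets $D_k\sub K$, $k\in\omega$, avoids some $f\rest{F_n}$, then they do not cover $K$ and $f\rest M\leq_Wf\rest{K\setminus\bigcup_kD_k}$.
\end{itemize}
Here $\mathcal C_0=\{f\rest{F_n}\mid n\in\omega\}$. The parameter is $f\rest M$, compared by $\leq_W$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:monotone}
Let $f$ and $g$ have decompositions of the same kind. Suppose that the parameter of $f$, if any, is below that of $g$, and that for $i=0,1$ each member of $\mathcal C_i(f)$ is $\leq$ some member of $\mathcal C_i(g)$. Then $f\leq g$.
\end{lemma}

\begin{proof}
This is clear for (D0) and (D1). We use primes for the data of $g$.

For (D2), let $\theta$ witness $f\rest F\leq g\rest{F'}$, and let $(W_m)_m$ be the pieces around $F$, with anchors $z_m$. The hypothesis and the condition in (D2) for $g$ allow us to choose recursively pairwise disjoint clopen sets $W'_m\sub B(\theta(z_m),2^{-m})\setminus F'$ with $f\rest{W_m}\leq g\rest{W'_m}$. Now apply Lemma~\ref{l:glue}.

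For (D3), suppose that $f\not\leq g$, and take $(D_k)_k$ and $\pi$ from Lemma~\ref{l:game}. Each $D_k$ avoids some $f\rest{F_n}$, hence some $g\rest{F'_{n'}}$. By (b) for $g$,
\[
f\rest M\leq_Wg\rest{M'}\leq_Wg\rest{K'\setminus\bigcup_kD_k}.
\]
Let $\sigma:M\to K'\setminus\bigcup_kD_k$ witness this. By (a) for $f$ and Lemma~\ref{l:selfdual}, there is $x\in M$ with $f(\pi(\sigma(x)))\leq_Qf(x)\leq_Qg(\sigma(x))$. This contradicts the choice of $\pi$.
\end{proof}

For each ordinal $\alpha$, let $\U_\alpha$ be the set of compact colourings that have a decomposition with all components in $\bigcup_{\beta<\alpha}\U_\beta$. Let $\U=\bigcup_\alpha\U_\alpha$. The \emph{rank} of $f\in\U$ is the least $\alpha$ with $f\in\U_\alpha$. A colouring that has a decomposition with all components in $\U$ is itself in $\U$.

\begin{proposition}\label{p:U}
The quasi-order $(\U,\leq)$ is a \bqo{}.
\end{proposition}

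\begin{proof}
For each $f\in\U$ fix a decomposition whose components have smaller rank, and enumerate them. Let $f<'g$ if $f\leq g$ and $f$ has smaller rank than $g$. Suppose that $\U$ is not a \bqo{}, and let $(f_Z)_Z$ be given by Fact~\ref{f:minimal}. Restricting to some $[B]^\omega$ by the Galvin--Prikry theorem, we may assume that all the decompositions are of the same kind, and that the same hypothesis of Lemma~\ref{l:monotone} fails for all pairs $(f_Z,f_{Z^+})$.

It cannot be the hypothesis on parameters, as $Q$ and $\leq_W$ are \bqo{}. So there is $i$ such that, for each $Z$, some member of $\mathcal C_i(f_Z)$ is below no member of $\mathcal C_i(f_{Z^+})$. Let $h_Z$ be the first one. It depends only on $(f_Z,f_{Z^+})$, so $(h_Z)_Z$ is a multi-sequence. It is bad, and $h_Z<'f_Z$ for all $Z$, a contradiction.
\end{proof}

It remains to see that $\U$ contains every compact colouring $f:K\to Q$. Fix $f$, and let $\J$ be the family of closed sets $F\sub K$ such that $f\rest{F'}\in\U$ for every non-empty closed $F'\sub F$. It contains the singletons and is closed under taking closed subsets. Call a set \emph{small} if it is a countable union of members of $\J$.

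\begin{lemma}\label{l:sigma}
Every small closed set belongs to $\J$.
\end{lemma}

\begin{proof}
Closed subsets of small sets are small, so it is enough to show that $f\rest L\in\U$ whenever $L$ is closed, small and non-empty. We work in $L$. Call a clopen set \emph{good} if the restriction of $f$ to each of its non-empty clopen subsets is in $\U$, and let $O$ be the union of the good sets. By compactness and (D1), every clopen set contained in $O$ is good. So we are done if $O=L$.

Otherwise, by the Baire category theorem in $L\setminus O$, there is a clopen set $V$ with $\emptyset\neq V\setminus O\in\J$. By Proposition~\ref{p:U}, we can choose such a $V$ for which the downward closure in $\U$ of
\[
\{f\rest W\mid W\text{ is clopen and }\emptyset\neq W\sub V\cap O\}
\]
is minimal. Every clopen $V'\sub V$ that is not contained in $O$ then gives the same downward closure. Hence for each such $V'$, the set $F=V'\setminus O$ yields a decomposition of $f\rest{V'}$ of kind (D2). Its components are in $\U$, so $f\rest{V'}\in\U$. Thus $V$ is good, although $V\not\sub O$.
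\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:colour}]
By Proposition~\ref{p:U}, it is enough to show that $K\in\J$. Call a closed set \emph{large} if it is not in $\J$, or equivalently not small, and suppose that $K$ is large.

For a large set $L$, let $L^*$ be the set of points of $L$ all of whose clopen neighbourhoods in $L$ are large. Then $L^*$ is closed and $L\setminus L^*$ is small. So $L^*$ is large, and so is each of its non-empty clopen subsets. Consequently, each member of $\J$ contained in $L^*$ is nowhere dense in $L^*$, and therefore in $L$.

We minimize twice. Let $\mathcal D(L)$ be the downward closure in $\U$ of the set of all $f\rest F$ with $F\in\J$ and $\emptyset\neq F\sub L$. By Proposition~\ref{p:U}, there is a large $L_0$ such that $\mathcal D(L)=\mathcal D(L_0)$ for every large $L\sub L_0$. If $L\sub L_0$ is large and $S$ is small, then $L\setminus S$ is a non-empty $G_\delta$ set. By Theorem~\ref{t:vems}, we can choose such a pair $(L_1,S_1)$ for which $f\rest{L_1\setminus S_1}$ is $\leq_W$-minimal. Then
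\begin{itemize}
\item[$(**)$] the colourings $f\rest{L\setminus S}$, for $L\sub L_1$ large and $S\supseteq S_1$ small, are all $\leq_W$-equivalent.
\end{itemize}

Let $L\sub L_1$ be large. Choose non-empty sets $F_n\in\J$ contained in $L$ whose union is dense in $L$ and contains both $L\cap S_1$ and $L\setminus L^*$. The set $M=L\setminus\bigcup_nF_n$ is non-empty. We check that this is a decomposition of $f\rest L$ of kind (D3).

If a clopen set $V$ meets $M$, then it meets $L^*$, so $L\cap V$ is large. Thus (a) follows from $(**)$. For (b), note that a large set $D\sub L$ avoids no $f\rest{F_n}$. Indeed, $f\rest{F_n}\in\mathcal D(L_0)=\mathcal D(D^*)$, so $f\rest{F_n}\leq f\rest F$ for some $F\in\J$ contained in $D^*$, and $F$ is nowhere dense in $D$. Hence for sets $D_k$ as in (b), the union $\bigcup_kD_k$ is small. So $M\setminus\bigcup_kD_k$ is non-empty and $f\rest M\leq_Wf\rest{M\setminus\bigcup_kD_k}$ by $(**)$, which gives (b).

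The components $f\rest{F_n}$ are in $\U$, so $f\rest L\in\U$ for every large $L\sub L_1$. The same holds for the other non-empty closed subsets of $L_1$, as they are in $\J$. Therefore $L_1\in\J$, a contradiction.
\end{proof}

\subsection{Back to functions}

\begin{corollary}\label{c:spaces}
For each finite space $Y$, embeddability is a \bqo{} on the Borel functions from \zerodim{} Borel spaces to $Y$. In particular, it is a \bqo{} on \zerodim{} Borel spaces.
\end{corollary}

\begin{proof}
Order $Q=Y\sqcup\{\star\}$ by equality. Extend each function $f$ with Borel domain in $2^\omega$ to $\bar f:2^\omega\to Q$, using the value $\star$ off $\dom f$. A witness for $\bar f\leq\bar g$ restricts to an embedding $\sigma:\dom f\to\dom g$ with $f=g\circ\sigma$, so Theorem~\ref{t:colour} applies. For spaces, take $Y$ to be a singleton.
\end{proof}

The two remaining cases follow by labelling the points of the image with their fibres, as in \cite[Section 5]{CPV}.

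\begin{corollary}\label{c:order}
Let $X$ be a \zerodim{} Borel space. If $Y$ is discrete, embeddability is a \bqo{} on $C(X,Y)$. If $X$ is tame and $Y$ is any space, it is a \bqo{} on all functions from $X$ to $Y$.
\end{corollary}

\begin{proof}
In both cases each function $f$ has a countable image, which we identify with a subspace of $2^\omega$. We define a colouring $\hat f$ of $2^\omega$, giving the points outside $\im f$ a colour $\star$ incomparable with all others. A witness for $\hat f\leq\hat g$ then restricts to an embedding $\tau:\im f\to\im g$. By Theorem~\ref{t:colour}, it is enough to lift $\tau$ to an embedding $\sigma:X\to X$ with $g\circ\sigma=\tau\circ f$.

If $Y$ is discrete, colour $y\in\im f$ by the space $f^{-1}(y)$, in the \bqo{} of Corollary~\ref{c:spaces}. As the fibres are clopen, embeddings $f^{-1}(y)\to g^{-1}(\tau(y))$ combine to give $\sigma$.

If $X$ is tame, it is the sum of a countable discrete space and of $r$ copies of $\omega+1$, for some finite $r$. Splitting each copy into its limit point and the rest, we get a partition of $X$ into cells $X_0,\dots,X_{2r}$ such that every injection mapping each cell into itself is an embedding. Colour $y\in\im f$ by $(|f^{-1}(y)\cap X_i|)_{i\leq2r}$, in the \bqo{} $(\omega+1)^{2r+1}$. Injections $f^{-1}(y)\cap X_i\to g^{-1}(\tau(y))\cap X_i$ then combine to give $\sigma$.
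\end{proof}

Theorem~\ref{t:borel} follows from Theorem~\ref{t:chaos} and Corollaries~\ref{c:spaces} and~\ref{c:order}. Theorem~\ref{t:main} follows from Theorem~\ref{t:borel}(1), Proposition~\ref{p:upper} and Theorem~\ref{t:sigma12}.

\section{Concluding remarks and open questions}

The hypothesis on the dimension of $X$ cannot be removed from Theorem~\ref{t:main}, even for compact spaces. Let $X$ be a Cook continuum \cite{Cook}, so that the identity is its only self-embedding. For $f,g\in C(X,[0,1])$ we then have $f\emb g$ iff $f$ and $g$ have the same fibres. This is an equivalence relation, and the functions $x\mapsto\min(d(x,x_0),\varepsilon)$ show that it has infinitely many classes. It is therefore neither a \wqo{} nor an analytic complete quasi-order.

Proposition~\ref{p:upper} uses the completeness of $X$ to see that $C(X,X)$ is Borel. For $\sigma$-compact spaces that are not Polish, Theorem~\ref{t:borel} gives a lower bound, but we do not know the exact complexity in general.

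\begin{question}
What is the complexity of embeddability on $C(\Q\times2^\omega,\omega+1)$?
\end{question}

Finally, our proof of Theorem~\ref{t:colour} does not describe the equivalence classes. For $\leq_W$, Kihara and Montalb\'an \cite{KM} gave a description by nested labelled forests.

\begin{question}
Is there a similar description of the Borel colourings of $2^\omega$ up to continuous injections in both directions?
\end{question}

\end{document}
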